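# Subdiffusion of persistent active particles in the random Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard model for a micro-swimmer in a porous medium is a self-propelled point that slides along hard, overlapping, Poisson-distributed balls. Simulations and kinetic approximations predict that it spreads diffusively whenever the fluid percolates. We prove that this prediction fails when the persistence length $\ell$ is large. For every $\gamma>0$ and all sufficiently large $\ell$, the displacement at time $t$ is $O(t^\gamma)$, almost surely and in every moment. In particular, the effective diffusivity is zero. The result holds at every positive density below the percolation threshold of the obstacles; in the plane, this is the whole range in which the fluid percolates. It covers run-and-tumble particles in dimensions two and three, and active Brownian particles, with or without tumbles, in every dimension $d\ge2$. The proof constructs a one-way valve out of unit balls and shows that the particle falls into long dead-end chains of such valves.

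## 1 Introduction

Many bacteria live in soils, gels and tissues, where their motion is interrupted by solid surfaces [4, 7]. Two descriptions of their swimming are in common use. A run-and-tumble particle changes direction by jumps, and an active Brownian particle does so by rotational diffusion. In free space both spread diffusively. At a surface they keep pushing and slide, until they slip off, reach a corner or turn away.

The simplest model of this motion in a disordered medium is the *active Lorentz gas*. Hard unit balls are centred at the points of a Poisson process $\omega\subset\mathbb R^d$ of intensity $\rho$. The orientation $V_t\in\mathbb S^{d-1}$ changes on a time scale $\ell$, independently of $\omega$. The position stays outside the balls and obeys

$$\dot X_t=V_t+R_t,\qquad R_t=\sum_{c\in\omega:\ |X_t-c|=1}\lambda_c(t)\,(X_t-c),\qquad \lambda_c(t)\ge0. \tag{1.1}$$

The basic question is whether $X_t$ is diffusive when the fluid percolates.

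The prevailing answer is yes. Zeitz, Wolff and Stark [17] simulated planar active Brownian particles, with additional thermal noise. They found diffusion below the percolation threshold, subdiffusion at it and confinement above it; see [14] for a recent review. Mattingly [12] studied exactly (1.1) for planar run-and-tumble particles. By a Markovian approximation and formal homogenization, he obtained a diffusivity that is positive for all $\ell$ and of order $1/\ell$ for large $\ell$. Related formulas have been derived for lattices and other geometries [6, 13, 15]. We know of no rigorous result on the long-time behavior of (1.1) in a percolating Poisson medium.

We show that the answer is no. At a fixed density, however small, the displacement exponent tends to zero as $\ell\to\infty$. In the plane, or in the presence of rotational diffusion, it is at most $C/\log\ell$.

Two known effects lie behind the proof. Asymmetric walls rectify the motion of swimmers, as in the experiment of Galajda et al. [10]. Rare dead ends slow down a biased walk on a percolation cluster, as argued by Barma and Dhar [3] and proved in [5, 16]. We follow the latter works in comparing the cost of a trap with its escape time. Here there is no external bias, so the trap must generate one, and its strength must diverge with $\ell$ while the cost of the trap stays fixed. Subdiffusion was also observed numerically by Chepizhko and Peruani [18] in a different model, where obstacles exert torques and create closed orbits.

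Section 2 defines the model and states the theorem. The valve is built in Section 3, and Section 4 estimates the escape time from a chain of valves. Section 5 shows that the particle finds such chains. We conclude in Section 6. A genericity lemma for dimension three is proved in the Appendix.

## 2 The active Lorentz gas

**Contacts.** For a locally finite $\omega\subset\mathbb R^d$, $d\geq 2$, set

$$\Omega=\Omega(\omega)=\{x:\ |x-c|\ge1\ \text{for all }c\in\omega\},\qquad I(x)=\{c\in\omega:\ |x-c|=1\}.$$

The vectors $x-c$, $c\in I(x)$, are the *normals* at $x$, and $N(x)$ is the convex cone they generate. We call $\omega$ *generic* if the normals are linearly independent at every $x\in\mathbb R^d$. Almost every finite configuration is generic, and so is almost every Poisson configuration. Genericity passes to subsets, and to small perturbations of a finite configuration.

A *vertex* is a point of $\Omega$ with $|I(x)|=d$. The *speed* $\sigma(x,v)=\operatorname{dist}(-v,N(x))$ is lower semicontinuous. A point $x\in\Omega$ is *critical* for $v$ if $\sigma(x,v)=0$.

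**Well-posedness.** Let $\omega$ be finite and generic. For $x,x'\in\Omega$ and $c\in I(x)$ we have $(x-c)\cdot(x-x')\le|x-x'|^2/2$. Linear independence and compactness then give

$$R\cdot(x-x')\le C|R|\,|x-x'|^2\qquad\text{for } R\in N(x).$$

Thus $\Omega$ is uniformly prox-regular, with normal cone $-N(x)$. For such a set and any bounded measurable $V$, (1.1) has a unique absolutely continuous solution from each initial point [9].

At almost every time, $\dot X$ is orthogonal to all normals at $X$. Hence

$$|R|\le1,\qquad V\cdot\dot X=|\dot X|^2=\sigma(X,V)^2\le1. \tag{2.1}$$

For two solutions, Gronwall's lemma gives

$$\sup_{t\le T}|X_t-X'_t|\le e^{CT}\Big(|X_0-X_0'|+\int_0^T|V_t-V'_t|\,dt\Big). \tag{2.2}$$

Since the speed is bounded, existence and uniqueness extend to locally finite generic configurations.

**Orientation.** The process $V$ has generator $\ell^{-1}Q$, where

$$Qf(v)=D\Delta_{\mathbb S}f(v)+\int_{\mathbb S^{d-1}}K(v,v')\,\big(f(v')-f(v)\big)\,dv'$$

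and $dv'$ is the uniform probability. Its jumps are called *tumbles*. We take $X_0=0$, fix any $V_0$, and condition $\omega$ on $0\in\Omega$. The joint law is $\mathbb P$, and $\mathbb E^\omega$ denotes expectation at fixed $\omega$. Let $\rho_c(d)$ be the critical intensity for percolation of the balls.

**Assumption 2.1.**

- (A1) Either $K\equiv0$, or $k_0\le K\le k_1$ for constants $k_0,k_1>0$.
- (A2) Either $D>0$, or else $D=0$, $K\not\equiv0$ and $d\in\{2,3\}$.
- (A3) $0<\rho<\rho_c(d)$.

For $d=2$, the fluid has an unbounded component if and only if $\rho<\rho_c(2)$ [1].

**Theorem 2.2.** *Under Assumption 2.1, for every $\gamma\in(0,1)$ there is $\ell_0$ such that, for each $\ell\ge\ell_0$ and all sufficiently large $t$,*

$$\mathbb P\Big(\sup_{s\le t}|X_s|>t^\gamma\Big)\le\exp(-t^{\gamma/3}). \tag{2.3}$$

*If $D>0$ or $d=2$, one can take $\ell_0=e^{C/\gamma}$, with $C$ depending only on $d,\rho,D,k_0,k_1$.*

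**Corollary 2.3.** *Let $\ell\ge\ell_0$ and $p>0$. Then $|X_t|=O(t^\gamma)$ almost surely, $\mathbb E|X_t|^p=O(t^{\gamma p})$, and $\mathbb E^\omega|X_t|^p=O(t^{\gamma p})$ for almost every $\omega$. For $\gamma<1/2$, the annealed and quenched effective diffusivities vanish.*

*Proof.* Use $|X_t-X_s|\le|t-s|$ and the fact that the right side of (2.3), multiplied by any power of $t$, is summable over the integers. ∎

## 3 A one-way valve

### 3.1 Construction

Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$, $r=|y|$ and $v=(u,v_z)$. We call $e_d$ the upward direction. Put

$$L=10^4,\qquad W=L+3,\qquad H=12+2(W-\tfrac53).$$

*Cell* $0$ is the set of points whose coordinates $(r,z)$ lie on one of the following pieces.

| Piece | Profile in the $(r,z)$ half-plane |
|---|---|
| wall | $r=W,\ \ 9-H\le z<9$ |
| funnel | the segment from $(W,9-H)$ to $(5/3,-3)$ |
| tube | $r=5/3,\ \ -3\le z\le5/3$ |
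| collar | the point $(3,3)$ |
| floor | $z=0,\ \ 3\le r\le L$ |
| cap | $z=6,\ \ 0\le r\le L$ |

```
 z
 6 |================ cap ===============    |
   |                                        |
 3 |- gate - -o collar                      | wall
   |     |                                  |
 0 |     |    ======= floor ============    |
   |     | tube                             |
   |      \                                 |
   |       \ funnel                         |
  axis            (not to scale)          r = W
```

Cell $j$ is the translate of cell $0$ by $jHe_d$, and $\Sigma$ is the union of all cells. We regard $\Sigma$ as a continuum of obstacle centres, and work inside the *pipe* $\{r<W\}$.

The *gate* $G_j$ is the disc $\{r\le3,\ z=3+jH\}$. Join the collar to the top of the tube by the profile segment from $(3,3)$ to $(5/3,5/3)$. This segment lies within $2\sqrt2/3<1$ of $\Sigma$, so it is covered by obstacles. Together with the gate, tube and funnel, it cuts the pipe in two. *Chamber* $j$ is the region between the cuts $j$ and $j+1$. A particle can change chamber only through a gate.

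For $x$ in the pipe with $\operatorname{dist}(x,\Sigma)=1$, let $N_\Sigma(x)$ be the cone generated by the vectors $x-c$, where $c\in\Sigma$ and $|x-c|=1$.

**Lemma 3.1.** *The cone $N_\Sigma(x)$ has one generator, or two that are not opposite. It is vertical if $r<2/3$. Otherwise it lies in the meridian plane of $x$ and does not contain the vector with $(r,z)$-components $(-1,-1)$.*

*Proof.* If $r<2/3$, only a cap can be touched. Off the axis, nearest points of $\Sigma$ lie in the meridian half-plane of $x$, so the question is planar. The tube–floor corners are $(8/3,\pm2\sqrt2/3)$, and the tube–collar corners are $(7/3\mp\sqrt2/6,\ 7/3\pm\sqrt2/6)$. Measuring angles from the $r$-axis toward the $z$-axis, we obtain the following complete list.

| Position of $x$ | Angles containing $N_\Sigma(x)$ |
|---|---|
| wall, side of tube, flat parts of floor and cap | $0^\circ$, $\pm90^\circ$ or $180^\circ$ |
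| funnel, including its inner junction with the tube | $[26^\circ,27^\circ]$ or $[180^\circ,207^\circ]$ |
| top of tube | $[0^\circ,180^\circ]$ |
| rims of floor and cap | $[-110^\circ,110^\circ]$ |
| collar | $[-116^\circ,206^\circ]$ |
| wall–funnel corners | $[26^\circ,180^\circ]$ or $[180^\circ,207^\circ]$ |
| outer tube–funnel corner | $[0^\circ,27^\circ]$ |
| tube–floor corners | $[0^\circ,110^\circ]$ or $[-110^\circ,0^\circ]$ |
| tube–collar corners | $[64^\circ,206^\circ]$ or $[-116^\circ,26^\circ]$ |

There is one generator in the first five rows and there are two in the others. The angle $225^\circ$ never occurs. ∎

The approach to $G_0$ from above is the open set

$$Z=\{r<L+\tfrac14,\ 3<z<6\}\cup\{\tfrac{11}4<r<L+\tfrac14,\ 0<z\le3\}.$$

Its *inner side* is $\{r=11/4,\ 0\le z\le3\}$ and its *outer side* is $\{r=L+1/4,\ 0\le z\le6\}$. The rest of $\partial Z$ lies in $G_0$ or inside the obstacles. The curved obstacle surfaces in $\overline Z$ are singled out by

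$$E=\overline Z\cap\Big(\{r\ge L+10^{-3}\}\cup\{r\le3-10^{-3},\ z\le\tfrac32\}\cup\{\tfrac32\le z\le\tfrac92\}\Big).$$

We now replace $\Sigma$ by a discrete set. This creates vertices, where the particle can get stuck, and we must keep them out of $E$.

**Lemma 3.2.** *For every small $\eta>0$ there are a finite set $\omega_0$, within Hausdorff distance $\eta/2$ of cell $0$, and a number $\zeta\in(0,\eta/2)$ with the following property. Move each point of $\omega_0+H\mathbb Ze_d$ by at most $\zeta$. The resulting configuration is generic and satisfies:*

- *(P1) For each $x\in\partial\Omega$ in the pipe there is $x'$, with $|x-x'|\le\eta$ and $\operatorname{dist}(x',\Sigma)=1$, such that every $R\in N(x)$ with $|R|\le1$ is within $\eta$ of $N_\Sigma(x')$.*
- *(P2) The sets $E+jHe_d$ contain no vertex.*

*Proof.* Property (P1) holds for every configuration sufficiently close to $\Sigma$ in Hausdorff distance. Indeed, consider configurations converging to $\Sigma$ and boundary points converging, modulo the period, to $x'$. Their normals accumulate only at generators of $N_\Sigma(x')$. These lie in an open half-space by Lemma 3.1. So bounded reactions have bounded sums of coefficients, and accumulate in $N_\Sigma(x')$.

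For (P2), first replace the profile of cell $0$ by a fine finite subset containing the collar and the endpoints of the floor and cap. Each point off the axis gives a horizontal $(d-2)$-sphere, which we call a ring. Consider $x\in E$ whose distance to this set lies in $[1/2,21/20]$. It has a unique nearest ring: the collar, the inner rim of the floor, or the outer rim of the floor or cap. By compactness, all other rings are farther by a fixed margin.

Next replace each ring by a finite subset in which any $d$ points are affinely independent. For $d=2$ a ring already consists of two points. If these subsets are fine enough, a point of $E\cap\Omega$ touches balls of at most one ring. If it touched $d$ of them, it would lie on the axis. This is impossible, because the four rings in question have radius at least $3$.

By compactness, the absence of vertices in $E$ survives small perturbations. Make a generic periodic perturbation, and then choose $\zeta$ small. ∎

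We call these configurations *admissible*, and also use "cell $j$" for the perturbation of $\omega_0+jHe_d$. We take $\zeta$ so small that the $\zeta$-balls about distinct points are disjoint. Every point within $1-\eta$ of $\Sigma$ is covered by a closed obstacle.

### 3.2 Motion with an almost constant orientation

A constant $c_0\in(0,1/2]$, depending only on $d$, will be specified in the proof of Lemma 4.2. Given $c_0$, we fix $\delta$ small and then $\eta$ much smaller than $\delta$. None of $\delta,\eta,\omega_0,\zeta$ depends on $\ell$.

For a horizontal unit vector $e$, put $v_e=(e+e_d)/\sqrt2$.

**Lemma 3.3 (Upward passage).** *There is $c_1>0$ such that, in the pipe of any admissible configuration:*

1. *the particle cannot leave $\{y\cdot e\ge0\}$ while $V\cdot e\ge c_0/2$;*
2. *if $y\cdot e\ge0$ and $|V-v_e|\le\delta$, then $v_e\cdot\dot X\ge c_1$.*

*Proof.* When $|y\cdot e|\le\eta$, Lemma 3.1 and (P1) give $R\cdot e=O(\eta)$. Then $\dot X\cdot e>0$, which proves the first claim.

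Suppose $-v_e\in N_\Sigma(x')$ and $y'\cdot e\ge0$. Then $e$ is the outward radial direction at $x'$, which Lemma 3.1 excludes. By compactness and (P1), $\sigma(X,V)\ge c$ in the situation of the second claim, with $c>0$ independent of small $\delta,\eta$. By (2.1), $v_e\cdot\dot X\ge c^2-\delta$. ∎

Define the *transit states* by

$$\mathcal T=\{(x,v):\ x\in\overline Z\cap\Omega,\ \text{ and }\ x\in E\ \text{ or }\ \sigma(x,v)\ge10^{-3}\}.$$

By (P2), a particle at rest at a vertex is not in transit.

**Lemma 3.4 (No downward passage).** *Suppose that $X_{t_0}$ is on a side of $Z$, that $X_t\in\overline Z$ on $[t_0,t_1]$, and that $|V_t-v|\le\delta$ on $[t_0,t_1)$ for some unit vector $v$. Then $X_{t_1}\notin G_0$, and $(X_{t_1},v')\in\mathcal T$ whenever $|v'-v|\le\delta$.*

*Proof.* **Step I: $|u|\le1/300$.** Let $s$ be the sign of $v_z$. If the particle starts on the outer side, consider $f=r+sz/100$ in $\overline Z\cap\{r\ge L+1/8\}$. The generators of $N_\Sigma(x')$ there have radial component at least $1/8-\eta$. Hence $\nabla f\cdot R\ge-O(\eta)$, while $\nabla f\cdot V\ge1/200$.

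So $f$ increases. As $z$ varies by at most $6$, the radius stays above $L+1/4-0.06>L+1/8$. On the inner side, the same argument applies to $f=-r+sz/100$ in $\{11/4\le r\le23/8,\ 0\le z\le3\}$, whose top and bottom are covered. In both cases the particle stays in $E$ and away from the gate.

**Step II: $|u|>1/300$.** In $\overline Z\setminus E$, a reaction of norm at most one has horizontal part at most $10^{-3}+O(\eta)$. Therefore $\sigma(\cdot,v')\ge10^{-3}$ there, which proves the claim about $\mathcal T$.

Suppose that $X_{t_1}\in G_0$. The particle must have passed over the collar. Thus there is a time $s_1$ with $r=3$ and $z\ge4-\eta$, after which $r\le3$. Put $\beta=10^{-3}$.

- **Shallow directions, $v_z\ge-\beta$.** After $s_1$ there is an interval on which $z$ passes from $4-\eta$ to $3.9$ and stays between these values. Only the upper part of the collar can be touched there, so $R_z\ge-\eta$ and the horizontal part of $R$ is at most $1/2$. In particular $\dot z\ge v_z-\delta-\eta$. Descent forces $|v_z|\le\beta$. Then the velocity along $u/|u|$ is at least $0.4$, so the interval lasts at most $15$. The descent is at most $30\beta=0.03$, a contradiction.

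- **Steep directions, $v_z<-\beta$.** Near $z=3$ we have $R_z=O(\eta)$, so this plane cannot be crossed upward. Hence $z>3$ on $[t_0,s_1]$, and the particle started on the outer side. While $r\ge5$ it can touch only the underside of the cap, so $\dot z\le-\beta/2$. Reaching $r=5$ takes time at least $L-5$. During that time $z$ drops by more than $4$, again a contradiction. ∎

By periodicity, Lemma 3.4 applies at every gate.

## 4 Escape from a chain of valves

In this section the configuration is admissible and fixed, and $\ell$ is large. Constants depend neither on $\ell$ nor on the configuration.

Let $U$ be the closure of the union of chambers $0,\dots,5$, and let $\tau$ be the hitting time of $G_0\cup G_6$. Set

$$q(\omega,\ell)=\sup_{x\in G_3\cap\Omega,\ v}\mathbb P_{x,v}(X_\tau\in G_0).$$

This quantity depends only on cells $0,\dots,6$.

**Theorem 4.1.** *Under (A1) and (A2), $q(\omega,\ell)\to0$ as $\ell\to\infty$ for almost every admissible position of these cells. If $D>0$ or $d=2$, then $q(\omega,\ell)\le C\ell^{-1/12}$ for all admissible positions.*

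We first bound $\tau$, and then the time spent in transit.

### 4.1 The exit time

**Lemma 4.2.** *From every initial state in $U$, $\mathbb E\tau\le C\ell$.*

*Proof.* By the Markov property, it suffices to prove $\mathbb P(\tau\le C\ell)\ge c$. By Lemma 3.3, $\tau$ occurs within a bounded time once $y\cdot e\ge0$ and $V$ stays within $\delta$ of $v_e$.

Suppose $K\not\equiv0$. With probability at least $c$, a tumble before time $\ell$ puts $V$ within $\delta/2$ of $v_e$, for an $e$ with $y\cdot e\ge0$. With probability at least $1/2$, $V$ then stays within $\delta$ of $v_e$ long enough.

Now suppose $K\equiv0$. Fix $x_*$ on the axis and $R_0$ such that $1\le|x-x_*|\le R_0$ on $U$. Put $\xi=X-x_*$ and $g=V\cdot\xi$. Call the state *aligned* if $|V-\xi/|\xi||\le1/(10R_0)$. By (2.1), the drift of $e^{\mu g}$ is at least

$$\frac D\ell\,\mu e^{\mu g}\big[\mu(|\xi|^2-g^2)-(d-1)g\big].$$

In a non-aligned state, either $g\le-1/2$ or $|\xi|^2-g^2\ge c$. For a fixed large $\mu$, the drift is therefore at least $2m_1D/\ell$ in non-aligned states, and at least $-M_1D/\ell$ in all states. Here $m_1,M_1>0$ depend only on $d$.

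Choose $c_0$ and a smooth $h:\mathbb S^{d-1}\to[0,1]$, equal to $1$ on $\{|u|\le c_0\}$, whose mean satisfies $(M_1+2m_1)\bar h\le m_1$. Solve $\Delta_{\mathbb S}\psi=h-\bar h$. The bounded function

$$e^{\mu g}+(M_1+2m_1)\psi(V)$$

has drift at least $m_1D/\ell$, except in aligned states with $|u|\ge c_0$. So the particle reaches such a state, or exits, in expected time at most $C\ell$.

At such a state put $e=u/|u|$. Consider the orientation path that stays at the current value for time $\ell$, moves uniformly along the meridian to $v_e$ in time $\ell$, and stays there for time $\ell$. Its $e$-component is at least $c_0$. By Brownian scaling, $V$ follows it within $\delta$ with probability at least $c$.

It remains to check that the particle enters $\{y\cdot e\ge0\}$ during the first part of this path. Alignment gives $\big|y-|\xi|u\big|\le1/10$. So if $y\cdot e<0$ initially, then $y\cdot e\ge-1/10$ and $r\le1/5$. While $r\le1/2$, Lemma 3.1 gives $\big|\dot y-|u|e\big|\le\delta+\eta\le|u|/5$. Hence $y\cdot e$ reaches zero within time $1/c_0$, before $r$ reaches $1/2$. Lemma 3.3 finishes the proof. ∎

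Dynkin's formula for $V\cdot X$, together with (2.1) and Lemma 4.2, gives the dissipation bound

$$\mathbb E\int_0^\tau\sigma(X_t,V_t)^2\,dt\le C. \tag{4.1}$$

### 4.2 The time spent in transit

The set $E$ has no vertices, but it contains unstable critical points. We must show that the particle does not linger near them. For pure tumbling in dimension three we use the following fact, proved in the Appendix.

**Lemma 4.3.** *Let $d=3$. For almost every finite configuration and almost every pair of directions $(\bar v,v)$, there are finitely many critical points for $\bar v$. The trajectory with constant orientation $v$ from any of them is either unbounded, or converges to a vertex $x$ with $-v$ in the interior of $N(x)$.*

**Lemma 4.4.** *Let $\mathcal A=\int_0^\tau\mathbf 1_{\mathcal T}(X_t,V_t)\,dt$. If $D>0$ or $d=2$, then $\mathbb E\mathcal A\le C\ell^{5/6}$. If $D=0$ and $d=3$, then $\mathbb E\mathcal A=o(\ell)$ for almost every configuration. Both bounds are uniform over initial states on $G_3$.*

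*Proof.* For $s\le10^{-3}$, (4.1) gives

$$\mathbb E\mathcal A\le Cs^{-2}+\mathbb E\int_0^\tau\mathbf 1\{X_t\in E,\ \sigma(X_t,V_t)<s\}\,dt. \tag{4.2}$$

**Case I: $D>0$.** Let $x_0\in E\cap\partial\Omega$. By (P2) and genericity, the affine hull of $I(x_0)$ has dimension at most $d-2$ and misses $x_0$. So there is a two-dimensional subspace orthogonal to this hull whose orthogonal projection $\pi$ satisfies $\pi(x_0-c)\ne0$ for $c\in I(x_0)$. The vector $\pi(x-c)$ is the same for all these $c$.

Choose a small ball about $x_0$ that meets no other obstacle and on which $|\pi(x-c)|$ is bounded below. Let $\chi\ge0$ be a smooth cutoff supported in it. Finitely many sets $\{\chi=1\}$ cover a neighbourhood of $E\cap\partial\Omega$. The same cover works for nearby configurations, so compactness makes the constants below uniform.

On the support of $\chi$ we have $\pi\dot X=\pi V+\lambda\,\pi(X-c)$, with $\lambda=\sum\lambda_c\ge0$. Define

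$$w=\det\big(\pi(X-c),\pi V\big).$$

Then $|w|\le2\sigma(X,V)$ for almost every time, and the motion of $X$ contributes $\lambda w$ to the drift of $w$. Take $s=\ell^{-5/12}$, $s'=\ell^{-1/4}$ and

$$\Phi(w)=s\,e^{-|w|/s}-s'e^{-|w|/s'}.$$

This function is $C^2$ and satisfies

$$|\Phi|\le s',\qquad|\Phi'|\le1,\qquad w\Phi'\ge0,\qquad\Phi''\ge\frac{e^{-2}}s\mathbf 1_{\{|w|\le2s\}}-\frac1{s'}.$$

Since $w$ is linear in $v$,

$$\Delta_{\mathbb S}\Phi(w)=\big(|\pi(X-c)|^2-w^2\big)\Phi''(w)-(d-1)w\Phi'(w).$$

Hence $Q\Phi(w)\ge C^{-1}s^{-1}\mathbf 1_{\{|w|\le2s\}}-C/s'$. Apply Dynkin's formula to $\chi(X)\Phi(w)$ and drop the nonnegative term $\chi\lambda w\Phi'$. This yields

$$\frac1{\ell s}\,\mathbb E\int_0^\tau\chi\,\mathbf 1_{\{|w|\le2s\}}\,dt\le C\Big(s'+s'\,\mathbb E\int_0^\tau\sigma\,dt+\frac{\mathbb E\tau}{\ell s'}\Big)\le C\ell^{1/4}.$$

In the last step we used $\mathbb E\int_0^\tau\sigma\,dt\le C\sqrt\ell$, which follows from (4.1) and Lemma 4.2. Summing over the cover, both terms of (4.2) are at most $C\ell^{5/6}$.

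In the remaining cases $D=0$, and the motion consists of runs with constant orientation, numbered $0,1,2,\dots$. By Lemma 3.4, run $0$ cannot reach $G_2$ and run $1$ cannot reach $G_1$. So only runs $i\ge2$ contribute to $\mathcal A$. The expected number of tumbles before $\tau$ is at most $C$. Each new direction has a bounded conditional density, and each run has conditional mean duration at most $\ell/k_0$.

**Case II: $D=0$, $d=2$.** Suppose that a run with direction $v$ has speed less than $s$ at a point of $E$. It then touches exactly one disc $c$, and its speed is $|\det(X-c,v)|$. As in Case I, this quantity cannot decrease while no other disc is touched.

Let $p$ be the last point where the run touched another disc, or its starting point if there is none. Then $|\det(p-c,v)|<s$. The point $p$ is the starting point, a vertex, or a tangency point $c'\pm v^\perp$.

In the first two cases $|p-c|\ge1$, and $v$ is confined to a set of measure $Cs$. In the third, $|\det(c'-c,v)\pm1|<s$, which defines a set of measure at most $C\sqrt s$. There are finitely many discs and vertices, so (4.2) gives $\mathbb E\mathcal A\le Cs^{-2}+C\ell\sqrt s$. Take $s=\ell^{-2/5}$.

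**Case III: $D=0$, $d=3$.** Apply Lemma 4.3 to cells $0,\dots,6$. A vertex $x$ with $-v$ in the interior of $N(x)$ is a strict local maximum of $v\cdot x$ on $\Omega$, and $\sigma(\cdot,v)$ is bounded below on a punctured neighbourhood of it. Thus all nearby trajectories stop at $x$ in bounded time.

By (2.2), for almost every $(\bar v,v)$ there is therefore $\kappa>0$ with the following property. A run with direction $v$, started within $\kappa$ of a critical point for $\bar v$, leaves $U$ or stops at a vertex by time $1/\kappa$.

Outside the $\kappa$-neighbourhood of these critical points, $\sigma(\cdot,\bar v)$ is bounded below on $U\cap\Omega$. By (2.1), a run with direction $\bar v$ spends at most a finite time $T(\bar v,v)$ there before $\tau$, whatever its starting point. The probability that it ends there before $\tau$ is at most $k_1T/\ell$.

Condition on the past up to the start of run $i-1$ and on the directions $(\bar v,v)$ of runs $i-1$ and $i$. The expected contribution of run $i$ is then at most $\min(\ell/k_0,\ 1/\kappa+k_1T/k_0)$. Summing over $i$ gives

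$$\frac{\mathbb E\mathcal A}\ell\le C\iint\min\Big(1,\frac{1/\kappa+T}\ell\Big)\,d\bar v\,dv.$$

The right side tends to zero by dominated convergence. ∎

### 4.3 Leakage and trapping

*Proof of Theorem 4.1.* Suppose $X_\tau\in G_0$. Let $t_0$ be the last time before $\tau$ at which $X\notin Z$. Then $X_{t_0}$ is on a side of $Z$. Put

$$t_1=\inf\{t>t_0:\ |V_t-V_{t_0}|>\delta\}.$$

By Lemma 3.4, $t_1<\tau$ and $(X_t,V_{t-})\in\mathcal T$ on $(t_0,t_1]$. For any $\theta\in(0,1)$, one of three events must therefore occur.

- **A long transit:** $\mathcal A\ge\theta\ell$. This has probability at most $\mathbb E\mathcal A/(\theta\ell)$.
- **A tumble from a transit state before $\tau$.** This has probability at most $C\,\mathbb E\mathcal A/\ell$.
- **A fast rotation:** before $\tau$, $V$ moves by $\delta$ within time $\theta\ell$ and without tumbling. Cut time at the tumbles and at the multiples of $\theta\ell$. The expected number of pieces starting before $\tau$ is at most $C/\theta$. On one of them, $V$ moves by $\delta/4$ from its initial value. For a given piece this has conditional probability at most $C\theta^2$, by the fourth moment bound for Brownian motion. The total probability is at most $C\theta$.

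Hence $\mathbb P(X_\tau\in G_0)\le C\theta+C\,\mathbb E\mathcal A/(\theta\ell)$. Optimize in $\theta$ and use Lemma 4.4. ∎

A *trap of depth $k\ge2$* consists of admissible cells $0,\dots,3k+1$ and one more ball, centred within $\zeta$ of $((3k+1)H-1)e_d$. This ball plugs the last tube, so the only exit is $G_0$. The trap is *$\varepsilon$-tight* if the translates of $q$ centred at $G_3,G_6,\dots,G_{3k-3}$ are all at most $\varepsilon$.

**Corollary 4.5.** *Let $0<\varepsilon\le1/4$.*

1. *There is $\ell_1(\varepsilon)$ such that, for $\ell\ge\ell_1$ and every $k\ge2$, a trap whose centres are independent and uniform in their $\zeta$-balls is $\varepsilon$-tight with probability at least $2^{-k}$. If $D>0$ or $d=2$, one can take $\ell_1=C\varepsilon^{-12}$.*
2. *In an $\varepsilon$-tight trap with $t(2\varepsilon)^{k-1}\le1/2$, a particle started on $G_3$ avoids $G_0$ up to time $t$ with probability at least $1/3$.*

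*Proof.* By Theorem 4.1, each of the $k-1$ conditions fails with probability at most $1/32$ once $\ell$ is large. Each is independent of the family of all others except at most four. Since $1/32=\frac12(1-\frac12)^4$, the Lovász local lemma [2, Lemma 5.1.1] shows that all hold with probability at least $2^{-(k-1)}$.

For the second claim, record the index $i$ at successive visits to distinct gates $G_{3i}$. For $0<i<k$, it decreases with conditional probability at most $\varepsilon$. So $(\varepsilon/(1-\varepsilon))^i$ is a supermartingale until $i\in\{0,k\}$. Starting from $1$, the index reaches $k$ before $0$ with probability at least $2/3$. Each later excursion from $k$ reaches $0$ with probability at most $(2\varepsilon)^{k-1}$. Each step takes time at least one, so at most $t$ such excursions make their first step before time $t$. ∎

## 5 Subdiffusion in the Poisson medium

A trap of depth $k$ has probability at least $e^{-Ck}$, with $C$ independent of $\ell$. We show that the particle often has access to unexplored space in which a trap could lie. This needs an argument, because obstacles touched earlier may block the way.

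### 5.1 Access to unexplored space

Let $b\ge100H$. For $m\in\mathbb Z^d$ define:

- the box $B_m=bm+[-b/2,b/2]^d$, and the concentric open cubes $B_m^+$ and $B_m^{++}$ of sides $3b$ and $4b$;
- the half-column $C_m$, which is the interior of $\bigcup_{i\ge0}B_{m+ie_d}$, and its core $J_m=\{x:\operatorname{dist}(x,C_m^c)>2\}$;
- the set $F_m\subset J_m$, which is the closed $1.1$-neighbourhood of the cells $j\ge0$ of $bm+\Sigma$.

For a finite generic configuration $\omega'$, let $p_m(\omega',x,v)$ be the probability that a particle moving among $\omega'$ from $(x,v)$ reaches $bm+G_3$ without leaving $B_m^+\setminus F_m$.

Diameters below are taken in the supremum norm. Given $c_*>0$, call $m$ *good* if $p_m(\omega',x,v)\ge c_*$ for

- every $\omega'\subset\omega\cap B_m^{++}$ whose closed balls avoid $J_m$,
- every $x\in(\partial B_m\setminus C_m)\cap\Omega(\omega')$ whose component in $\Omega(\omega')$ has diameter at least $b/2$,
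- every $v$.

**Lemma 5.1.** *Let $\rho<\rho_c(d)$ and $\alpha>0$. There is $b$, independent of $\ell$, and for each $\ell$ there is $c_*>0$, such that $m$ is good with probability at least $1-\alpha$ under the unconditioned Poisson law.*

*Proof.* For $\rho<\rho_c(d)$, the probability that the balls connect a given point to distance $n$ decays exponentially in $n$ [8, Theorems 1 and 2]. Choose $b$ so that, with probability at least $1-\alpha/2$, all clusters of closed balls centred in $B_m^{++}$ have diameter less than $b/10$. It suffices to show that on this event the infimum of $p_m$ over the triples above is positive.

Fix $\omega'$ and $x$. By genericity, there is a Lipschitz vector field having positive inner product with all normals. Its flow pushes paths into the interior of $\Omega(\omega')$. So $x$ is joined by a short inward segment to a point $x'$ whose component in that interior has diameter at least $b/3$.

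We claim that $x'$ is connected to $bm$ in $B_m^+\cap\operatorname{int}\Omega(\omega')$. In an open cube, a finite union of disjoint relatively closed sets separates two points only if one of the sets does. This is the Phragmén–Brouwer property, which follows from the Mayer–Vietoris sequence. Each cluster lies in a closed cube of side $b/10$, whose complement in $B_m^+$ is connected. Both $x'$ and $bm$ are joined to that complement through the fluid in $B_m^+$. So no cluster separates them, and the claim follows.

Follow such a path until just after it enters $J_m$, where there are no obstacles of $\omega'$. From there, go round $F_m$ to the axis below the first funnel. In each cell, go up the axis to height $4.5$, outward to $r=L+3/2$, up to height $8$, and back to the axis. Stop just above $bm+G_3$. This gives a polygonal path in the open set $B_m^+\setminus F_m$ that touches no obstacle after its initial point. It solves (1.1) for a piecewise constant orientation.

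Under (A1) and (A2), $V$ approximates this orientation in $L^1$, to any given accuracy, with a probability bounded below uniformly in $V_0$. By (2.2), $p_m$ is bounded below near $x$, uniformly in $v$. The relevant points $x$ form a compact set, since $\Omega(\omega')$ has finitely many components. There are finitely many subsets $\omega'$, so the infimum is positive. ∎

Let $\tau_m$ be the hitting time of $B_m$. Call $m\ne0$ a *record* if $\tau_m<\infty$ and $\tau_m\le\tau_{m+ie_d}$ for all $i\ge1$. In that case the path avoids $C_m$ up to time $\tau_m$, so the balls it has touched avoid $J_m$. Let $\omega_m'$ be the set of their centres in $B_m^{++}$.

A record time $\tau_m$ is an *access time* if

$$p_m(\omega_m',X_{\tau_m},V_{\tau_m})\ge c_*.$$

This condition depends only on the past motion and the balls touched so far. Every good record gives an access time, because the past path joins $X_{\tau_m}$ to the origin.

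**Lemma 5.2.** *Choose $\alpha$ small, depending only on $d$. For large $a$, outside an event of probability $Ce^{-ca}$, at least $ca$ access times occur by the time $X\cdot e_d$ reaches $a$, if it does.*

*Proof.* Every visited box other than $B_0$ has an adjacent box, possibly diagonal, that was visited strictly earlier. In the half-column starting at that adjacent box, a box with the smallest hitting time is a record or is $B_0$.

Iterate this backward from a record of height at least $a/b-1$. We obtain a chain $0=m_0,m_1,\dots,m_n$ with strictly increasing hitting times, in which $m_1,\dots,m_n$ are records. At each step the horizontal coordinates change by at most one and the height increases by at most one. In particular $n\ge a/b-1$.

The $n$ nonnegative integers $1-(m_i-m_{i-1})\cdot e_d$ have sum at most $n$. So there are at most $(4\cdot3^{d-1})^n$ such chains of length $n$. Goodness is independent for indices congruent modulo $5$. Hence, for a given chain, the probability that at least half of $m_1,\dots,m_n$ are not good is at most $2^n\alpha^{n/(2\cdot5^d)}$.

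Take $\alpha$ small and sum over $n$. Conditioning on $0\in\Omega$ costs a constant factor. ∎

### 5.2 Proof of Theorem 2.2

**Step I: one attempt.** Let $\varepsilon\le1/4$, $\ell\ge\ell_1(\varepsilon)$, and

$$k=1+\Big\lceil\frac{\log(2t)}{\log(1/(2\varepsilon))}\Big\rceil.$$

Consider an access time $\tau_m\le t$. Let $S$ be the closed $1$-neighbourhood of the path up to that time. Given $V$, it is a stopping set for $\omega$: the event that it lies in a given compact set is determined by the points of $\omega$ in that set. The strong Markov property of Poisson processes [11, Appendix A] states that, given $S$ and $\omega\cap S$, the points outside $S$ are Poisson with intensity $\rho$.

Let $\Lambda$ be the union of $B_m^+$ and the cylinder

$$bm+\{r\le W+1,\ -H\le z\le(3k+2)H\}\subset J_m.$$

Consider the event that the points of $\omega\setminus S$ within distance one of $\Lambda$ form exactly an $\varepsilon$-tight trap of depth $k$, translated by $bm$. The region has volume at most $Ck$, and the trap has at most $Ck$ centres, each in a prescribed $\zeta$-ball disjoint from $S$. By Corollary 4.5, the event has conditional probability at least $e^{-C_0k}$, where **$C_0$ depends only on $d$ and $\rho$**.

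For large $t$, the plug is far from $B_m^+$. On the event above, the particle therefore meets only $\omega_m'$ while it stays in $B_m^+\setminus F_m$. It reaches $bm+G_3$ with probability at least $c_*$. Inside the trap it meets only the balls of the trap, so Corollary 4.5 applies.

Thus, at every access time, the particle remains in $\Lambda$ for the next $t$ units of time with conditional probability at least

$$p_t=\tfrac13c_*e^{-C_0k}.$$

**Step II: repeated attempts.** Let $\mathcal N_t$ count the access times in $[0,t]$. The set $\Lambda$ meets at most $M\le Ck$ boxes. If the attempt at the $i$-th access time succeeds, then $\mathcal N_t\le i+M$. Hence

$$\mathbb P(\mathcal N_t\ge i+M+1)\le(1-p_t)\,\mathbb P(\mathcal N_t\ge i),\qquad i\ge1.$$

Together with Lemma 5.2, this gives

$$\mathbb P\Big(\sup_{s\le t}X_s\cdot e_d\ge a\Big)\le Ce^{-ca}+C\exp(-c\,p_t\,a/k). \tag{5.1}$$

The assumptions are invariant under orthogonal changes of coordinates, so (5.1) holds in all $2d$ coordinate directions.

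**Step III: choice of parameters.** Take $\varepsilon=\frac14e^{-2C_0/\gamma}$ and $a=t^\gamma/\sqrt d$. Then $p_t\ge c(\ell)t^{-\gamma/2}$ and $k\le C\log t$. Summing (5.1) over the coordinate directions, we obtain

$$\mathbb P\Big(\sup_{s\le t}|X_s|>t^\gamma\Big)\le C\exp\Big(-c(\ell)\frac{t^{\gamma/2}}{\log t}\Big).$$

This implies (2.3), with $\ell_0=\ell_1(\varepsilon)$. If $D>0$ or $d=2$, then $\ell_1(\varepsilon)=C\varepsilon^{-12}\le e^{C'/\gamma}$. ∎

## 6 Conclusion

A sufficiently persistent swimmer among Poisson-distributed hard balls has no diffusive limit with positive diffusivity. This happens without an external field or obstacle torques, in an isotropic medium with finite-range dependence and arbitrarily low density.

The traps used here are extremely rare, and the resulting $\ell_0$ and time scales are very large. The diffusivities computed in [12, 17] may therefore describe simulations and experiments well. For the model (1.1) with large $\ell$, however, a diffusive regime can only be transient.

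Several questions remain open. We give no lower bound on the displacement, and we do not treat small $\ell$, translational noise, or pure tumbling in $d\ge4$. In $d\ge3$ we also do not cover densities at which both obstacles and fluid percolate. The restriction $\rho<\rho_c(d)$ enters only through Lemma 5.1.

## 7 Appendix: Proof of Lemma 4.3

We discard several null sets using Fubini's theorem in one centre, with the directions and the other centres fixed.

**Step I: general position.** We may assume that the configuration is generic, that neither direction is parallel to a difference of centres, and that the numbers $v\cdot c$ are distinct. Each direction then has finitely many critical points: at most one with a given single contact, at most two on each circle where two spheres meet, and some vertices. Up to finitely many choices, each is determined by the direction and the balls it touches.

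Let $x$ be a vertex or a critical point for $\bar v$. Almost surely $x$ is not collinear with two centres. If it touches both, this is genericity; otherwise, vary a centre that it does not touch. For almost every $v$, we may thus assume

$$x-c\nparallel v,\qquad\det(x-c,\,x-c',\,v)\ne0\quad(c\ne c') \tag{A.1}$$

at all such points.

Consider a bounded trajectory with orientation $v$, starting at a critical point $x_0$ for $\bar v$. By (2.1), $\int_0^\infty\sigma^2\,dt<\infty$. Since $\sigma$ is lower semicontinuous and $X$ is Lipschitz, every accumulation point is critical for $v$. The accumulation set is connected and finite, so $X_t$ converges to a point $x_\infty$.

If $x_\infty$ is a vertex, (A.1) shows that $-v$ is interior to $N(x_\infty)$. It remains to exclude one or two contacts.

Suppose $x_\infty$ touches only the ball centred at $c$. Then $x_\infty=c-v$ is the unique minimizer of $v\cdot x$ on that ball, and $x_0\ne x_\infty$. Since $v\cdot X$ is nondecreasing, the ball is not touched before $x_\infty$. So $c-v$ lies on one of finitely many Lipschitz curves determined without $c$. This is a null event.

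**Step II: the order of contacts.** At a point $x$ touching exactly two balls $c,c'$, put

$$a=v\cdot(c-x),\qquad a'=v\cdot(c'-x),\qquad g=(x-c)\cdot(x-c')=1-\tfrac12|c-c'|^2.$$

Let $\mathcal S$ consist of the vertices and the two-contact points satisfying

$$a\ge ga',\qquad a'\ge ga. \tag{A.2}$$

These inequalities say that the orthogonal projection of $-v$ onto the span of the normals belongs to $N(x)$. The set $\mathcal S$ is closed.

From a point $x\notin\mathcal S$, the motion starts with one of two kinds of *phase*.

- **Flight.** If $v\cdot(c-x)\le0$ for all contacts, the particle moves freely.
- **Slide.** Otherwise it slides on the contact $c'$ with the largest value $a'>0$, with velocity $v+a'(x-c')$. Indeed, if $c$ is a second contact, $a\ge ga'$ would imply both inequalities (A.2). So $a<ga'$, and the slide moves strictly away from $c$.

We take phases to be maximal. Give a slide on $c'$ the *level* $v\cdot c'$, and a flight from $x$ the level $v\cdot x$.

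Every ball touched at the start of a phase has $v\cdot c$ at most the level of that phase. For a slide, the inequality is strict for the other balls, since non-penetration requires $a\le ga'<a'$. Also, $v\cdot c'>v\cdot X$ during a slide on $c'$. It follows that levels never decrease, and that each slide has a strictly higher level than all preceding phases. In particular, an interval spent outside $\mathcal S$ contains finitely many phases.

**Step III: two contacts.** Suppose $I(x_\infty)=\{c_A,c_B\}$, and define

$$\Delta(x)=\det(x-c_A,\,x-c_B,\,v).$$

While no other ball exerts a force, $\dot\Delta=\lambda\Delta$ with $\lambda\ge0$. As $\Delta(x_\infty)=0$, we have $\Delta=0$ throughout this final part of the trajectory. Near $x_\infty$, the only zero of $\Delta$ on the circle common to the two spheres is $x_\infty$. So the trajectory avoids $\mathcal S$ shortly before arriving there. Note that $x_0\neq x_\infty$ by (A.1).

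Let $p$ be its last earlier point in $\mathcal S$, or $x_0$ if there is none. Then $p$ is $x_0$, a vertex, or a two-contact point with equality in (A.2). Indeed, if both inequalities were strict, the motion would continue in $\mathcal S$. Each equality defines a plane orthogonal to $v$, which meets the corresponding circle in at most two points. So $p$ is determined, up to finitely many choices, by the directions and the balls it touches.

If the last phase is a slide, name its ball $c_A$ and let $q$ be its starting point. If it is a flight, let $q=x_\infty$ and choose the names so that $v\cdot c_A>v\cdot x_\infty$. In both cases $\Delta(q)=0$ and $|q-c_A|=1$.

- **The case $q=p$.** By (A.1), $p$ is neither $x_0$ nor a vertex. It is therefore a point of $\mathcal S$ touching $c_A$ and exactly one other ball. That ball is not $c_B$, since $\Delta(p)=0$ would then make $p$ critical. So $p$ is determined without $c_B$. Moreover $p-c_A\nparallel v$, because the particle slides away from $p$. The equation $\Delta(p)=0$ confines $c_B$ to finitely many planes, a null event.

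- **The case $q\ne p$.** The number $v\cdot c_A$ exceeds the level of every phase between $p$ and $q$. So $c_A$ is not touched at $p$ and exerts no force between $p$ and $q$. Hence $q$ lies on one of finitely many Lipschitz curves determined without $c_A$.

  If $q-c_B\nparallel v$, the conditions $|q-c_A|=1$ and $\Delta(q)=0$ put $c_A$ on a circle. As $q$ moves along the curves, these circles sweep out a null set.

  If $q-c_B\parallel v$, then $q=c_B-sv$ with $s\ge1$, because $v\cdot q\le v\cdot x_\infty<v\cdot c_B+1$. So $c_B$ is not touched before $q$ either. Then $c_B$ lies on a line parallel to $v$ through one of finitely many curves determined without $c_B$. This is again a null event. ∎
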